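\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newenvironment{proof}{\begin{IEEEproof}}{\end{IEEEproof}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{lemma}{Lemma}

\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\Lb{\mathbb{L}}
\def\Pc{\mathcal{P}}
\def\Hc{\mathcal{H}}
\def\Ent{\mathsf{H}}
\def\hv{\boldsymbol{h}}
\def\xv{\boldsymbol{x}}
\def\Wv{\boldsymbol{W}}
\def\Tl{T^*_{\mathrm{lin}}}
\def\Tf{T^*_{\mathrm{fw}}}

\begin{document}
\sloppy

\title{On the Optimality of Coded Caching\\ with Delayed Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the $K$-user cache-aided MISO broadcast channel (BC) with delayed CSIT, a library of $N\geq K$ files, and caches of $M$ files each. For $\Gamma=KM/N$, Zhang and Elia achieved the delivery time $H_K-H_\Gamma$ and proved it optimal within a factor of 4. With no restriction on placement or delivery, we reduce this factor to $1.32$ and bound the additive gap by $0.423$. We also prove exact optimality when $\Gamma\leq1$ or $\Gamma\geq K-2$.

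For linear schemes we close the gap for every $K$ and every $\Gamma$. No linear scheme that codes each file separately in the caches can improve on $H_K-H_\Gamma$. The same holds with arbitrary linear coding across files, provided that $(\lfloor\Gamma\rfloor+1)N\geq K(K-1)$, for instance when $M\geq K-1$. The converse runs the scheme on a polynomial whose coefficients are libraries, and shows each user the value of this polynomial at a single point.
\end{abstract}

\section{Introduction}

Coded caching \cite{MN14} lets one transmission serve several users who want different files. The scheme of Maddah-Ali and Tse (MAT) \cite{MAT} creates similar multicast opportunities from outdated channel state information at the transmitter (CSIT). Zhang and Elia \cite{ZE16} combined the two, and showed that the resulting delivery time is less than 4 times the optimum. The factor 4 also appears in their extension to imperfect current CSIT \cite{ZE17} (an early report \cite{ZE15} had announced 2), and in their work on small caches \cite{ZEsmall}, where it improves to 2 in the limit of many users and $M\ll N$. Ghorbel, Kobayashi and Yang \cite{GKY} gave matching converses for the erasure BC with feedback, with an extension to multiple antennas, for prescribed uncoded placements. For arbitrary placements, factors just above 2 are known for the shared link \cite{YMA} and for the MISO BC with hybrid CSIT \cite{BE}.

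The natural question is whether the scheme of \cite{ZE16} is exactly optimal. The difficulty is coded placement, which is known to help on the shared link \cite{CFL}, and which defeats the usual genie-aided argument because a few coded caches can determine the whole library. We answer the question for linear schemes, under a condition on the library size when files are mixed in the caches. For unrestricted schemes we answer it at both ends of the memory range, and come within a factor of $1.32$ elsewhere.

\subsection{Cache-aided channel model}

A transmitter with $K$ antennas serves $K$ single-antenna users. It holds a library $\Wv=(W_1,\dots,W_N)$ of $N\geq K$ independent uniform files of $f$ bits. In the placement phase, user $k$ stores a function $Z_k$ of $\Wv$ of at most $Mf$ bits. We write
\[\gamma:=\frac{M}{N},\qquad \Gamma:=K\gamma .\]
In the delivery phase, user $k$ requests $W_{R_k}$ and receives
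\[y_k(t)=\hv_k(t)^T\xv(t)+z_k(t),\qquad t=1,\dots,\ell,\]
where $z_k(t)$ is unit-power AWGN. The input $\xv(t)\in\C^K$ has average power at most $P$. It is a function of $\Wv$, of the requests, and of the channel vectors $\Hc^{t-1}$ of all users before time $t$. User $k$ decodes from $Z_k$, its own outputs, the requests, and $\Hc^\ell$.

\subsection{Measures of performance}

A duration $T$ is achievable if there is a sequence of schemes along which $P,f\to\infty$, the error probability vanishes for every request, and $\limsup \ell\log_2(P)/f\leq T$. The infimum of such $T$ is $T^*$. The per-user degrees of freedom (DoF) are $(1-\gamma)/T$.

We also consider \emph{linear schemes}, in the usual sense of linear DoF \cite{LAS,LTA}. The library is now a vector $\boldsymbol{w}\in\Lb:=\C^{NF}$, made of $N$ files of $F$ symbols.
\begin{itemize}
\item $W_i$ is the space of linear forms on $\Lb$ spanned by the coordinates of file $i$.
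\item $Z_k$ is any space of linear forms with $\dim Z_k\leq MF$.
\item $\xv(t)=V_t\boldsymbol{w}$, where the matrix $V_t$ is any measurable function of the requests and of $\Hc^{t-1}$.
\item $Y_k^t$ is the span of the forms $\hv_k(t')^TV_{t'}$, $t'\leq t$. Decoding requires $W_{R_k}\subseteq Z_k+Y_k^\ell$ almost surely.
\end{itemize}
The infimum of $\ell/F$ over linear schemes is $\Tl$. A placement is \emph{file-wise} if $Z_k=\sum_i(Z_k\cap W_i)$ for all $k$, so that it may code within files but not across them. The infimum over linear schemes with file-wise placement is $\Tf$.

\subsection{Notation and assumptions}

We write $[K]:=\{1,\dots,K\}$, $H_n:=\sum_{i=1}^n 1/i$ with $H_0=0$, and $\epsilon_n:=H_n-\log n$, which decreases to $\epsilon_\infty\approx0.5772$. Logarithms are natural unless marked otherwise. Entropy is $\Ent(\cdot)$ and differential entropy is $\mathsf{h}(\cdot)$. For $1\leq n\leq s\leq K$, let
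\begin{equation}\label{eq:line}
L_{s,n}(\gamma):=1+H_s-H_n-\frac{s\gamma}{n},
\end{equation}
and define
\begin{equation}\label{eq:Tbar}
\bar T(\gamma):=L_{K,n}(\gamma)\quad\text{for }\Gamma\in[n-1,n].
\end{equation}
Thus $\bar T=H_K-H_\Gamma$ at integer $\Gamma$, and $\bar T$ is linear in between. Since $H_K-H_n\leq\log(K/n)$ and $1-\Gamma/n\leq\log(n/\Gamma)$,
\begin{equation}\label{eq:log}
\bar T(\gamma)\leq\log(1/\gamma).
\end{equation}

\subsubsection{Main assumptions}
The channel process is independent of the library and of the noise. Given $\Hc^{t-1}$, the vectors $\hv_1(t),\dots,\hv_K(t)$ are i.i.d., have a density, and have second moments bounded by a constant. The standard example is i.i.d.\ Rayleigh fading.

\subsubsection{Results that we use}
By \cite[Theorem 1]{ZE16}, under the fading assumptions made there, $H_K-H_\Gamma$ is achievable for $\Gamma\in[K-1]$. The case $\Gamma=0$ is \cite{MAT}, and $\Gamma=K$ is trivial. These schemes use uncoded placement, and they are linear once XORs are replaced by sums. Memory sharing therefore gives
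\begin{equation}\label{eq:ach}
T^*\leq\bar T,\qquad \Tl\leq\Tf\leq\bar T .
\end{equation}
We also use Han's inequality \cite[Sec.~17.6]{CT}: for a finite family of random variables, the average joint entropy of a $k$-subset, divided by $k$, is nonincreasing in $k$. It holds for conditional and for differential entropies.

\section{Optimal delivery time of the cache-aided MISO BC}

We start with two outer bounds. The first holds for all schemes and is proved in Section~\ref{sec:general}.

\begin{lemma}\label{lem:general}
For every $s\in[K]$,
\begin{align}
T^*&\geq L_{s,1}(\gamma)=H_s-s\gamma,\label{eq:low}\\
T^*&\geq L_{s,s-1}(\gamma)=1+\frac1s-\frac{s\gamma}{s-1}\qquad(s\geq2).\label{eq:high}
\end{align}
\end{lemma}

The second gives all the lines \eqref{eq:line} for linear schemes, and is proved in Section~\ref{sec:linear}.

\begin{lemma}\label{lem:linear}
For all $1\leq n\leq s\leq K$ we have $\Tf\geq L_{s,n}(\gamma)$. If $nN\geq s(s-1)$, then also $\Tl\geq L_{s,n}(\gamma)$.
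\end{lemma}

These yield our two main results.

\begin{theorem}\label{thm:general}
For all $K\leq N$ and all $M\in[0,N]$, the achievable duration $\bar T$ satisfies
\[\bar T\leq\frac{6\log3}{5}\,T^*\leq1.32\,T^*\]
and
\[\bar T-T^*<1-\epsilon_\infty<0.423 .\]
Moreover, $T^*=\bar T$ whenever $\Gamma\leq1$ or $\Gamma\geq K-2$.
\end{theorem}

\begin{proof}
On the intervals $\Gamma\in[0,1]$, $[K-2,K-1]$ and $[K-1,K]$, the function $\bar T$ equals $L_{K,1}$, $L_{K,K-1}$ and $L_{K,K}=L_{1,1}$ respectively. Equality then follows from Lemma~\ref{lem:general} and \eqref{eq:ach}. The two gaps are bounded in Section~\ref{sec:gap}.
\end{proof}

In particular, $T^*$ is now known for every $M$ when $K\leq3$, and for every integer $\Gamma$ when $K=4$.

\begin{theorem}\label{thm:linear}
For all $K\leq N$ and all $M\in[0,N]$ we have $\Tf=\bar T$. If
\begin{equation}\label{eq:cond}
(\lfloor\Gamma\rfloor+1)N\geq K(K-1),
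\end{equation}
then also $\Tl=\bar T$. In particular, for $\Gamma\in[K-1]$,
\[\Tl=H_K-H_\Gamma\]
as soon as $M\geq K-1$ or $N\geq K(K-1)/2$.
\end{theorem}

\begin{proof}
The case $\Gamma=K$ is trivial. Otherwise apply Lemma~\ref{lem:linear} with $s=K$ and $n=\lfloor\Gamma\rfloor+1$, and use \eqref{eq:Tbar} and \eqref{eq:ach}. For the last claim, note that $nN>KM$, and that $n\geq2$ when $\Gamma\geq1$.
\end{proof}

For fixed $\gamma$ and large $K$, no condition on the library is needed.

\begin{corollary}
For all $K\leq N$ and $0<\gamma<1$,
\[\log\frac1\gamma-\frac{2}{\gamma^2K}\leq\Tl\leq\log\frac1\gamma .\]
Hence the optimal linear per-user DoF tend to $(1-\gamma)/\log(1/\gamma)$ as $K\to\infty$.
\end{corollary}

\begin{proof}
The upper bound is \eqref{eq:log}. Take $s=\min\{K,\lfloor M\rfloor+1\}$, so that $s\geq\gamma K$, and take $n=\lfloor s\gamma\rfloor+1$. Then $nN>sM\geq s(s-1)$, and Lemma~\ref{lem:linear} gives
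\[\Tl\geq H_s-H_n\geq\log\frac{s}{s\gamma+2}\geq\log\frac1\gamma-\frac{2}{s\gamma}.\]
\end{proof}

\subsection{The limits of the synergy}

It was observed in \cite{ZE16} that a cache fraction $\gamma=e^{-G}$ suffices for a duration of $G$. Section~\ref{sec:gap} shows that $T^*>\log(1/\gamma)-0.423$ whenever $K\geq3$ and $\gamma\geq1/K$. In this range, therefore, every scheme of duration $G$ needs $\gamma>0.65\,e^{-G}$. Theorem~\ref{thm:general} also shows that coded placement brings no gain when $\Gamma\leq1$. This differs from the shared link, where it does bring a gain for $N=K$ \cite{CFL}.

\subsection{What remains open}

We expect that $T^*=\bar T$ for all $K\leq N$ and all $M$, but we do not prove this. Two cases remain when $1<\Gamma<K-2$. The first is that of nonlinear schemes. The second is that of linear schemes that code across files when \eqref{eq:cond} fails. Theorem~\ref{thm:general} limits the possible gain in these cases.

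\section{The polynomial converse for linear schemes}\label{sec:linear}

This section proves Lemma~\ref{lem:linear}. We fix $n\leq s$ and a linear scheme, and we give each user $j$ its own point $\alpha_j\in\C$, all points being distinct.

\paragraph{Key idea behind the bound}
The standard converse \cite{MAT,GKY} reveals the side information of the users one after another. If the caches are in general position, nothing is left to decode after about $1/\gamma$ users. We instead replace the library by a polynomial $p$ of degree less than $n$ with coefficients in $\Lb$, and let user $j$ observe the scheme as run on the library $p(\alpha_j)$. A user then removes only one of $n$ copies of its side information. A weighted count of the polynomials that remain unresolved behaves well under one channel use. A determinant bounds this count at the start of delivery, however the caches are coded.

\subsection{A weighted rank}

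Let $\Pc_r$ be the space of polynomials of degree less than $r$ with coefficients in $\Lb$. For a list $A_{[m]}=(A_1,\dots,A_m)$ of spaces of linear forms, let
\[\Pc_r(A_{[m]}):=\{p\in\Pc_r:\ A_j\text{ vanishes at }p(\alpha_j),\ \forall j\in[m]\},\]
and let $\rho_r(A_{[m]})$ be its codimension in $\Pc_r$. For $m\geq n$, set
\[\omega_m(i):=\frac{n-i}{m-i}\ \ (0\leq i<n),\qquad\omega_m(i):=0\ \ (i\geq n).\]
This is nonincreasing in $i$, so the weights $w_{m,r}:=\omega_m(r-1)-\omega_m(r)$ are nonnegative. Define
\[\Phi_m(A_{[m]}):=\sum_{r=1}^n w_{m,r}\,\rho_r(A_{[m]}).\]
Summation by parts gives, for any sequence with $g_0=0$,
\begin{equation}\label{eq:parts}
\sum_{r=1}^n w_{m,r}\,g_r=\sum_{i=0}^{n-1}\omega_m(i)\,(g_{i+1}-g_i).
\end{equation}
For $m=n$ we have $\Phi_n=\rho_n$. The values of $p\in\Pc_n$ at $n$ distinct points are arbitrary, so
\begin{equation}\label{eq:base}
\Phi_n(A_{[n]})=\sum_{j=1}^n\dim A_j .
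\end{equation}

\subsection{One channel use}

\begin{lemma}\label{lem:slot}
Let $n\leq k<K$. Fix spaces of linear forms $A_1,\dots,A_{k+1}$ and a $K\times NF$ matrix $V$. Put $A_j':=A_j+\mathrm{span}(\hv_j^TV)$. Then, for almost every $(\hv_1,\dots,\hv_{k+1})$,
\begin{multline}\label{eq:slot}
\Phi_{k+1}(A'_{[k+1]})-\Phi_{k+1}(A_{[k+1]})\\
\leq\Phi_k(A'_{[k]})-\Phi_k(A_{[k]}).
\end{multline}
\end{lemma}

\begin{proof}
Let $\phi_j(p):=\hv_j^TVp(\alpha_j)$, and let $g_r$ be the rank of the functionals $\phi_1,\dots,\phi_k$ on $\Pc_r(A_{[k]})$. Then $g_r=\rho_r(A'_{[k]})-\rho_r(A_{[k]})$, and $g_r$ is nondecreasing in $r$.

Let $a$ be the least degree of a polynomial $p\in\Pc_n(A_{[k]})$ with $Vp\neq0$. Let $b$ be the least such degree in $\Pc_n(A'_{[k]})$. Each is $\infty$ if there is no such polynomial. Clearly $a\leq b$, and $g_a=0$ if $a$ is finite.

\emph{Step 1: reduction.}
For $r\leq n$, the difference $\rho_r(A'_{[k+1]})-\rho_r(A_{[k+1]})$ is the rank of $\phi_1,\dots,\phi_{k+1}$ on a subspace of $\Pc_r(A_{[k]})$. It is therefore at most $g_r+1$. If $r\leq b$ it is at most $g_r$, because $\phi_{k+1}$ then vanishes on the common kernel $\Pc_r(A'_{[k]})$ of the other functionals. So the left side of \eqref{eq:slot} is at most $\sum_r w_{k+1,r}\,g_r+\omega_{k+1}(b)$, while the right side is $\sum_r w_{k,r}\,g_r$.

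For $i<n$ we have $\omega_k(i)-\omega_{k+1}(i)=\omega_{k+1}(i)/(k-i)$. By \eqref{eq:parts}, it suffices to prove
\begin{equation}\label{eq:goal}
\sum_{i=0}^{n-1}\frac{\omega_{k+1}(i)}{k-i}\,(g_{i+1}-g_i)\geq\omega_{k+1}(b).
\end{equation}
All terms are nonnegative, so this is clear if $b=\infty$. Assume from now on that $a\leq b<n$.

\emph{Step 2: generic channels.}
Fix $q\in\Pc_n(A_{[k]})$ of degree $a$ with $Vq\neq0$, chosen independently of the channel vectors. The following hold almost everywhere, simultaneously for all $j\leq k$ and $r\leq n$.
\begin{itemize}
\item[(i)] If $Vq(\alpha_j)\neq0$, then $\phi_j(q)\neq0$.
\item[(ii)] Let $\mathcal{K}$ be the common kernel in $\Pc_r(A_{[k]})$ of the $\phi_{j'}$ with $j'\in[k]\setminus\{j\}$. If $\phi_j$ vanishes on $\mathcal{K}$, then $Vp(\alpha_j)=0$ for all $p\in\mathcal{K}$.
\end{itemize}
Indeed, neither $q$ nor $\mathcal{K}$ depends on $\hv_j$, so each failure confines $\hv_j$ to a proper subspace of $\C^K$.

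\emph{Step 3: $g_{b+1}\geq k-a$.}
Consider $\phi_1,\dots,\phi_k$ on $\Pc_{b+1}(A_{[k]})$. Let $J$ be the set of $j$ for which $\phi_j$ lies in the span of the others. Then
\[g_{b+1}=k-|J|+\mathrm{rank}\{\phi_j:j\in J\}.\]
There is a polynomial $p$ of degree $b$, with $Vp\neq0$, in the kernel of all $k$ functionals. By (ii), $Vp$ vanishes at $\alpha_j$ for every $j\in J$. Hence $|J|\leq b$.

The space $\Pc_{b+1}(A_{[k]})$ contains $uq$ for every scalar polynomial $u$ of degree at most $b-a$, and $\phi_j(uq)=u(\alpha_j)\phi_j(q)$. Since $Vq$ has at most $a$ zeros, (i) shows that $\phi_j(q)\neq0$ for at least $|J|-a$ indices $j\in J$. The rank of a Vandermonde matrix now gives
\[\mathrm{rank}\{\phi_j:j\in J\}\geq\min\{|J|-a,\ b-a+1\}=|J|-a,\]
and so $g_{b+1}\geq k-a$.

\emph{Step 4: conclusion.}
For $a\leq i\leq b$, the coefficient of $g_{i+1}-g_i$ in \eqref{eq:goal} is at least $\omega_{k+1}(b)/(k-a)$. These increments sum to $g_{b+1}\geq k-a$. This proves \eqref{eq:goal}.
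\end{proof}

\subsection{Chaining the users}

Fix the requests, and let $E_j:=Z_j+W_{R_j}$. For $n<m\leq s$, define
\[e_m:=\Phi_m(E_{[m]})-\Phi_m(E_1,\dots,E_{m-1},Z_m).\]
This quantity does not depend on the channel.

\begin{lemma}\label{lem:chain}
Every linear scheme satisfies
\begin{equation}\label{eq:chain}
n\ell\geq\sum_{j=1}^n\big(F-\dim(Z_j\cap W_{R_j})\big)+\sum_{m=n+1}^s e_m .
\end{equation}
\end{lemma}

\begin{proof}
Let $\hat E_j:=E_j+Y_j^\ell$. Decodability gives $\hat E_j=Z_j+Y_j^\ell$ almost surely. For $n\leq m\leq s$, put
\[\Psi_m:=\Phi_m(\hat E_{[m]})-\Phi_m(E_{[m]})\geq0 .\]
Fix $m>n$. At each time $t$, apply Lemma~\ref{lem:slot} with $k=m-1$, $V=V_t$, $A_j=E_j+Y_j^{t-1}$ for $j<m$, and $A_m=Z_m+Y_m^{t-1}$. These objects are determined by $\Hc^{t-1}$, and the current channel vectors have a conditional density. So \eqref{eq:slot} holds almost surely. Summing over $t$ gives
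\[\Phi_m(\hat E_{[m]})-\Phi_m(E_1,\dots,E_{m-1},Z_m)\leq\Psi_{m-1},\]
that is, $\Psi_m+e_m\leq\Psi_{m-1}$. Hence $\sum_{m>n}e_m\leq\Psi_n$. Finally, by \eqref{eq:base},
\[\Psi_n\leq\sum_{j=1}^n\big(\ell+\dim Z_j-\dim E_j\big),\]
and $\dim E_j-\dim Z_j=F-\dim(Z_j\cap W_{R_j})$.
\end{proof}

\subsection{The effect of the caches}

The next lemma uses the classical idea of a polynomial basis with independent leading coefficients \cite{Forney}.

\begin{lemma}\label{lem:degree}
Let $m\geq n$, and let $\Lb'$ be a subspace of $\Lb$. Let $Q_r$ consist of the polynomials in $\Pc_r(Z_{[m]})$ with coefficients in $\Lb'$, and let $Q_r(\alpha):=\{p(\alpha):p\in Q_r\}$. Then
\[\sum_{r=1}^n w_{m,r}\sum_{j=1}^m\dim Q_r(\alpha_j)\geq\dim Q_n .\]
\end{lemma}

\begin{proof}
Let $C_r$ be the space of coefficients of $x^{r-1}$ in elements of $Q_r$, with $C_0=0$, and let $D_r:=\dim C_r=\dim Q_r-\dim Q_{r-1}$. Multiplication by $x$ shows that $C_r\subseteq C_{r+1}$. Put $\mu_i:=D_{i+1}-D_i$.

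For each $i<n$, choose $\mu_i$ polynomials of degree $i$ in $Q_{i+1}$ whose leading coefficients extend a basis of $C_i$ to a basis of $C_{i+1}$. The $D_r$ chosen polynomials of degree less than $r$ lie in $Q_r$ and have independent leading coefficients. So the matrix with these columns has a $D_r\times D_r$ minor that is a nonzero polynomial of degree $\sum_{i<r}i\mu_i$.

At $x=\alpha_j$ this matrix has rank at most $\dim Q_r(\alpha_j)$. The minor therefore vanishes there to order at least $D_r-\dim Q_r(\alpha_j)$. Counting its zeros gives
\[\sum_{j=1}^m\dim Q_r(\alpha_j)\geq mD_r-\sum_{i<r}i\mu_i=\sum_{i<r}(m-i)\mu_i .\]
By \eqref{eq:parts}, the weighted sum of the right side over $r$ is
\[\sum_{i<n}\omega_m(i)(m-i)\mu_i=\sum_{i<n}(n-i)\mu_i=\sum_{r=1}^nD_r=\dim Q_n .\]
\end{proof}

\subsection{Calculation of the bound}

Inequality \eqref{eq:chain} holds for every ordering of the users, where each user keeps its own point. We average it over a uniform ordering and over an independent uniform choice of distinct requests. Define
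\[\gamma_1:=\frac{\sum_k\dim Z_k}{KNF},\qquad\gamma_0:=\frac{\sum_{k,i}\dim(Z_k\cap W_i)}{KNF}.\]
Then $\gamma_0\leq\gamma_1\leq\gamma$, and $\gamma_0=\gamma_1$ for file-wise placement. The first sum in \eqref{eq:chain} has mean $n(1-\gamma_0)F$.

Fix $m>n$. Condition on the set $S$ of the first $m$ users, and on the set $B$ of the first $m-1$ requested files. The $m$-th user $j$ is then uniform in $S$, and its request $\nu$ is independent of $j$ and uniform in $[N]\setminus B$. Let $\Lb'$ be the space of libraries that vanish on the files in $B$, and form $Q_r$ from $\Lb'$ and the caches of $S$.

The term of $e_m$ with weight $w_{m,r}$ is the dimension of the projection on file $\nu$ of
\[\{p(\alpha_j):p\in\Pc_r(E_1,\dots,E_{m-1},Z_m)\},\]
where the list is written in the chosen order. This space contains $Q_r(\alpha_j)$. The dimensions of the projections of $Q_r(\alpha_j)$ on the $N-m+1$ files outside $B$ sum to at least $\dim Q_r(\alpha_j)$. Averaging over $\nu$ and $j$ and applying Lemma~\ref{lem:degree}, we get
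\[\E[e_m\mid S,B]\geq\frac{\dim Q_n}{m(N-m+1)}.\]
Each cache $Z_k$, $k\in S$, imposes at most $\dim Z_k-\sum_{i\in B}\dim(Z_k\cap W_i)$ conditions on polynomials with coefficients in $\Lb'$. Therefore
\[\E[\dim Q_n]\geq n(N-m+1)F-m\big(N\gamma_1-(m-1)\gamma_0\big)F,\]
and so
\[\frac{\E[e_m]}{F}\geq\frac nm-\gamma_0-\frac{N(\gamma_1-\gamma_0)}{N-m+1}.\]
Substituting in \eqref{eq:chain}, with $\sigma:=\sum_{m=n+1}^sN/(N-m+1)$, gives
\begin{equation}\label{eq:final}
\frac{\ell}{F}\geq L_{s,n}(\gamma_1)+\frac{(\gamma_1-\gamma_0)(s-\sigma)}{n}.
\end{equation}
For file-wise placement the last term is zero. If $nN\geq s(s-1)$, then
\[\sigma\leq\frac{(s-n)N}{N-s+1}\leq s,\]
so the last term is nonnegative. Since $L_{s,n}(\gamma_1)\geq L_{s,n}(\gamma)$, Lemma~\ref{lem:linear} follows.

\section{Conclusions}

The combination of coded caching and MAT proposed in \cite{ZE16} is within a factor of $1.32$ of every scheme, and it is exactly optimal for $\Gamma\leq1$ and for $\Gamma\geq K-2$. Among linear schemes it is optimal over the whole memory range, if placement is file-wise or if \eqref{eq:cond} holds. The polynomial argument needs linearity in order to mix copies of the library, and we do not know an entropic substitute for this step.

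\section{Appendix - Proof of Lemma~\ref{lem:general}\\ (Outer bound for all schemes)}\label{sec:general}

The chain of inequalities in Section~\ref{sec:first} is that of \cite{GKY}. Averaging over requests together with Han's inequality was used for the shared link in \cite{WLG,YMA}. Section~\ref{sec:second} combines many requests in the spirit of the shared-link converses of \cite{Tian,YMA}.

Fix a sequence of schemes achieving $T$. All terms $o(f)$ refer to this sequence. Mutual informations are conditioned on all channel vectors.

\subsection{Basic inequalities}

Fix the requests. Let $y_S$ denote all outputs of the users in $S$. For a function $U$ of the library, define
\[G(S|U):=I(\Wv;y_S|U)=\mathsf{h}(y_S|U,\Hc^\ell)-|S|\ell\log_2(\pi e).\]
The second form shows that $G$ cannot increase when another function of the library is added to $U$. The power constraint gives
\begin{equation}\label{eq:power}
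G(\{k\}|U)\leq Tf+o(f).
\end{equation}
For $k\in S$, the chain rule and Fano's inequality give
\begin{multline}\label{eq:fano}
G(S|U)\geq G(S|U,Z_k)\\
\geq\Ent(W_{R_k}|U,Z_k)+G(S|U,Z_k,W_{R_k})-o(f).
\end{multline}
We also need the well-known consequence of delayed CSIT (cf.~\cite{GKY}),
\begin{equation}\label{eq:equiv}
\frac{G(S|U)}{|S|}\geq\frac{G(S'|U)}{|S'|},\qquad\emptyset\neq S\subseteq S'.
\end{equation}
To prove it, note that the chain rule and further conditioning give
\[\mathsf{h}(y_S|U,\Hc^\ell)\geq\sum_t\mathsf{h}\big(y_S(t)\,\big|\,y_{S'}^{t-1},U,\Hc^t\big).\]
Given $\Hc^{t-1}$, the channels and noises at time $t$ are i.i.d.\ across users and independent of $(\xv(t),y_{S'}^{t-1},U)$. So the $t$-th term is the same for all subsets of $S'$ of size $|S|$. By Han's inequality, it is at least $|S|/|S'|$ times $\mathsf{h}(y_{S'}(t)|y_{S'}^{t-1},U,\Hc^t)$. Summing over $t$ and subtracting the noise entropies gives \eqref{eq:equiv}.

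\subsection{Proof of \eqref{eq:low}}\label{sec:first}

Let $R_k=k$ for all $k$, and let $U_k:=(Z_{[k]},W_{[k]})$, with $U_0$ constant. By \eqref{eq:fano} and \eqref{eq:equiv}, for $k<s$,
\begin{multline*}
\frac{G([k]|U_{k-1})}{k}\geq\frac{\Ent(W_k|Z_{[k]},W_{[k-1]})}{k}\\
+\frac{G([k+1]|U_k)}{k+1}-o(f).
\end{multline*}
For $k=s$ the same holds without the term in $G([k+1]|U_k)$. Summing and using \eqref{eq:power},
\[Tf\geq H_sf-\sum_{k=1}^s\frac{I(W_k;Z_{[k]}|W_{[k-1]})}{k}-o(f).\]
Let $\zeta_k(b)$ be the average of $\Ent(Z_S|W_B)/(kf)$ over all sets $S$ of $k$ users and $B$ of $b$ files. Put $\delta_k:=\zeta_k(k-1)-\zeta_k(k)$. Averaging over all labelings of users and files gives
\[T\geq H_s-\sum_{k=1}^s\delta_k-o(1).\]

Because the files are independent, $\zeta_k(b)-\zeta_k(b+1)$ is nondecreasing in $b$. Since $\zeta_k(N)=0$, it follows that
\[\delta_k\leq\frac{\zeta_k(k-1)}{N-k+1}.\]
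By Han's inequality, $\zeta_{k+1}(k)\leq\zeta_k(k)=\zeta_k(k-1)-\delta_k$. Put $M_k:=M-\delta_1-\dots-\delta_k$. As $\zeta_1(0)\leq M$, induction gives $\zeta_k(k-1)\leq M_{k-1}$, and hence
\[M_k\geq M_{k-1}\,\frac{N-k}{N-k+1}.\]
Thus $M_s\geq M(N-s)/N$, that is, $\sum_{k\leq s}\delta_k\leq s\gamma$. This proves \eqref{eq:low}.

\subsection{Proof of \eqref{eq:high}}\label{sec:second}

Let $n=s-1$ and $U=W_{[n]}$. For each $k\in[s]$ and each $i>n$, run the delivery once, with an independent copy of the channel and noise processes. In run $(k,i)$, user $k$ requests file $i$ and every other user requests a file in $[n]$. Let $y^{k,i}$ be the output of user $k$ in this run, and let $O_k:=(y^{k,i})_{i>n}$.

From $Z_j$, $U$ and $O_j$, user $j$ recovers the whole library. Hence, for $j\in[s]$,
\begin{multline}\label{eq:split}
\Ent(\Wv|Z_j,U)\leq I(\Wv;O_{[j-1]}|Z_j,U)\\
+I(\Wv;O_j|U,O_{[j-1]})+o(f).
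\end{multline}
In the last term we dropped $Z_j$, which is allowed because $Z_j$ is a function of $\Wv$. Summed over $j$, these last terms are at most $\Ent(\Wv|U)=(N-n)f$.

The runs are independent given $\Wv$. So the first term on the right of \eqref{eq:split} is at most $\sum_{k<j}\sum_{i>n}I(\Wv;y^{k,i}|Z_j,U)$. In run $(k,i)$ with $k\neq j$, the file $W_{R_j}$ is part of $U$. By \eqref{eq:equiv}, \eqref{eq:fano} and \eqref{eq:power},
\begin{align*}
I(\Wv;y^{k,i}|Z_j,U)&\leq G(\{j,k\}|Z_j,U)\\
&\leq2\,G(\{j\}|Z_j,W_{R_j})\\
&\leq2\big(Tf-\Ent(W_{R_j}|Z_j)\big)+o(f).
\end{align*}

Let $u$ be the average of $\Ent(W_i|Z_j)/f$ over all $i$ and $j$. Let $v$ be the average of $\Ent(\Wv|Z_j,W_B)/((N-n)f)$ over all $j$ and all sets $B$ of $n$ files. Sum \eqref{eq:split} over $j\in[s]$ and average over all labelings of users and files. This gives
\begin{equation}\label{eq:uv}
sv\leq1+s(s-1)(T-u)+o(1).
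\end{equation}
Subadditivity of entropy gives $v\leq u$ and $N-M\leq nu+(N-n)v$. Since $n/s\geq n/N$,
\[\frac{nu+v}{s}\geq\frac{nu+(N-n)v}{N}\geq1-\gamma .\]
With \eqref{eq:uv}, we obtain
\[nT\geq nu+v-\frac1s-o(1)\geq s(1-\gamma)-\frac1s-o(1).\]
Dividing by $n=s-1$ gives \eqref{eq:high}.

\section{Appendix - Bounding the gap to optimal}\label{sec:gap}

We complete the proof of Theorem~\ref{thm:general}. There is no gap if $K\leq3$ or $\gamma\leq1/K$, so let $K\geq3$ and $\gamma\in[1/K,1]$. Put $c:=\frac65\log3=1.318\ldots$

We apply Lemma~\ref{lem:general} with $L_{s,1}$ on $[\frac1{s+1},\frac1s]$ for $3\leq s<K$, with $L_{3,2}$ on $[\frac13,\frac23]$, and with $L_{1,1}$ on $[\frac23,1]$. This shows that $T^*\geq\underline T(\gamma)$, where $\underline T$ is the piecewise linear function with nodes
\[\Big(\frac1s,\,H_s-1\Big)\ \ (3\leq s\leq K),\qquad\Big(\frac23,\frac13\Big),\qquad(1,0).\]
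By \eqref{eq:log}, it suffices to show that
\[\log\frac1\gamma\leq c\,\underline T(\gamma),\qquad\log\frac1\gamma<\underline T(\gamma)+1-\epsilon_\infty .\]
Since $\log(1/\gamma)$ is convex, we only need to check the nodes.

\subsubsection{Case 1 ($\gamma=1/s$, $s\geq3$)}
The difference is $\log s-(H_s-1)=1-\epsilon_s<1-\epsilon_\infty$. The inequality $\log s\leq c\,(H_s-1)$ is an equality at $s=3$. It follows for larger $s$ by induction, because for $s\geq3$,
\[\log\frac{s+1}{s}\leq\frac12\Big(\frac1s+\frac1{s+1}\Big)\leq\frac{7/6}{s+1}<\frac{c}{s+1}.\]

\subsubsection{Case 2 ($\gamma=2/3$ or $\gamma=1$)}
At $\gamma=2/3$ the ratio is $3\log(3/2)<1.22$, and the difference is less than $0.08$. At $\gamma=1$ both functions vanish. This completes the proof.

\end{document}
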